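\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
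\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\Eta}{\boldsymbol{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EN}{\mathrm{Enet}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\gout}{g_{\mathrm{out}}}

\title{Sensing of Low-Rank Matrices with Sparse Decomposition:\\
Exact Recovery at the Optimal Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Maly recovers rank-$R$ matrices with a non-orthogonal, effectively sparse decomposition up to the noise level and an additive error, which persists for exactly sparse signals. We remove this error for all exactly sparse decompositions, orthogonal or not, with an optimal number of measurements and no condition number. For matrices with $s_1$ non-zero rows and $s_2$ non-zero columns, we do so by a convex program that needs only $\mathcal O(R(s_1+s_2)+s_1\log(en_1/s_1)+s_2\log(en_2/s_2))$ measurements. Both methods are stable under effective sparsity. For Maly's original functional, we show that the additive error disappears once the number of measurements exceeds a threshold depending on the conditioning of the signal, and that such a dependence is unavoidable. The results cover subgaussian, Gaussian rank-$1$, and a class of heavy-tailed measurements.
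\end{abstract}

\section{Introduction}

This paper is concerned with the number of linear measurements from which a variational method can identify a matrix $\X_\star\in\R^{n_1\times n_2}$ that has low rank and sparse factors. The question arises in sparse phase retrieval, blind deconvolution, and bilinear regression. For sparse vectors, compressed sensing \cite{FR} offers a complete answer: one convex program is exact on sparse signals, stable on compressible ones, and optimal in the number of measurements. Our aim is a guarantee of the same quality when both structures are present.

\subsection{Related work I}

Oymak et al.\ \cite{Oymak} showed that combining a norm for sparsity with a norm for low rank is, in order of magnitude, no better than using one of the two. Most later work is therefore non-convex. For rank-$R$ matrices supported on an $s\times s$ block, an exhaustive decoder needs $\mathcal O(Rs\log(en/s))$ measurements \cite{FGJR}. Sparse Power Factorization \cite{LWB} and reweighted least squares \cite{KM} work in comparable regimes, given a suitable initialization.

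Convex programs can avoid the obstruction of \cite{Oymak} if they are built from atoms carrying both structures. Richard, Obozinski, and Vert \cite{ROV} introduced such a norm, and McRae, Romberg, and Davenport \cite{MRD} proved the optimal sample complexity for a related one. In both papers the exact recovery guarantees concern rank one.

Fornasier, Maly, and Naumova \cite{FMN} and Maly \cite{Maly} allow factors that are neither orthogonal nor exactly sparse. The main result of the latter work \cite[Theorem 2.4 and Corollary 2.8]{Maly} states that suitably tuned global minimizers $\hat\X$ of an elastic net functional satisfy, for subgaussian measurements with noise $\Eta$,
\begin{align}\label{eq:Maly}
\|\hat\X-\X_\star\|_F\lesssim\|\Eta\|_2+\sqrt\delta
\qquad\text{if}\qquad
m\gtrsim\delta^{-2}\Gamma^2R^3(s_1+s_2)\log^3(\max\{n_1,n_2\}).
\end{align}
Here $\Gamma$ is the scale of the signal set defined below. The term $\sqrt\delta$, called the dead zone in \cite{Maly}, remains for noiseless data and exactly sparse signals. Whether it can be removed for jointly sparse signals is the first open question of that paper.

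\subsection{Problem setting}

We observe
\begin{align*}
\y=\A(\X_\star)+\Eta\in\R^m,\qquad \A(\Z)=\tfrac1{\sqrt m}\big(\langle\bA_i,\Z\rangle\big)_{i=1}^m,
\end{align*}
with arbitrary $\Eta$. Fix integers $R\ge1$ and $1\le s_i\le n_i$. Factors $\U$ and $\V$ always have size $n_1\times R$ and $n_2\times R$. We use the three signal sets of \cite{Maly}.

\paragraph{(I)} The jointly sparse matrices $\bar S=\bar S^R_{s_1,s_2}$ are those of rank at most $R$ with at most $s_1$ non-zero rows and $s_2$ non-zero columns.

\paragraph{(II)} The matrices with a sparse, possibly non-orthogonal decomposition form the larger set
\begin{align*}
S=S^R_{s_1,s_2}=\{\U\V^\top\colon\|\U\|_0\le Rs_1,\ \|\V\|_0\le Rs_2\}.
\end{align*}

\paragraph{(III)} The matrices with an effectively sparse decomposition form the sets $\Gamma K$, $\Gamma>0$, where
\begin{align*}
K=\{\U\V^\top\colon\|\U\|_F^2,\|\V\|_F^2\le R,\ \|\U\|_1\le R\sqrt{s_1},\ \|\V\|_1\le R\sqrt{s_2}\}.
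\end{align*}
With $L_i=\log(en_i/s_i)$, the complexities of $\bar S$ and $S$ will turn out to be
\begin{align*}
\bar d=R(s_1+s_2)+s_1L_1+s_2L_2\qquad\text{and}\qquad d=R(s_1L_1+s_2L_2).
\end{align*}
Note that $\bar d\le2d$.

For a symmetric cone $M$ spanning $\R^{n_1\times n_2}$, let $\|\X\|_M$ be its atomic norm, i.e., the infimum of $\sum_k\|\Y_k\|_F$ over finite decompositions $\X=\sum_k\Y_k$ with $\Y_k\in M$. We set $D=S^{2R}_{s_1,s_2}$, which contains $S-S$. We write $\Omega$ for the atomic norm of $\bar S^1_{Rs_1,Rs_2}\subset D$, which is the norm of \cite{ROV}. Thus $\|\X\|_F\le\|\X\|_D\le\Omega(\X)$.

\subsection{Contribution}

We study three functionals. The first is a \emph{trimmed elastic net}. Let $\nu_i(\cdot)=\|\cdot\|_F+\|\cdot\|_1/\sqrt{Rs_i}$. Obtain $\U^\flat$ and $\V^\flat$ from $\U$ and $\V$ by setting the $Rs_1$, resp.\ $Rs_2$, entries of largest modulus to zero, and define
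\begin{align*}
T(\U,\V)=\|\y-\A(\U\V^\top)\|_2+\lambda\Theta(\U,\V),\qquad
\Theta(\U,\V)=\nu_1(\U^\flat)\nu_2(\V)+\nu_1(\U)\nu_2(\V^\flat).
\end{align*}
For fixed positions of the discarded entries, $T$ is convex in each factor.

The second functional is \emph{convex}. The sum of norms
\begin{align*}
g(\Y)=\frac{\|\Y\|_*}{\sqrt R}+\frac1{\sqrt{s_1}}\sum_i\|\Y_{i,:}\|_2+\frac1{\sqrt{s_2}}\sum_j\|\Y_{:,j}\|_2
\end{align*}
is of the type ruled out in \cite{Oymak}. We apply it only to small blocks and take the convex envelope
\begin{align}\label{eq:N}
N(\X)=\min\Big\{\sum_{I_1,I_2}g(\Y^{I_1,I_2})\colon\X=\sum_{I_1,I_2}\Y^{I_1,I_2},\ \mathrm{supp}(\Y^{I_1,I_2})\subset I_1\times I_2\Big\},
\end{align}
where $I_i$ runs over the subsets of $[n_i]$ of cardinality $s_i$. The estimate is $\hat\X=\hat\Y+\hat\Z$ for a minimizer $(\hat\Y,\hat\Z)$ of
\begin{align*}
F(\Y,\Z)=\|\y-\A(\Y+\Z)\|_2+\bar\lambda N(\Y)+\lambda\Omega(\Z).
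\end{align*}
The variable $\Z$ absorbs the deviation from exact sparsity.

The third functional is that of \cite{Maly}, with the parameter ratio prescribed there:
\begin{align*}
J_\alpha(\U,\V)&=\|\y-\A(\U\V^\top)\|_2^2+\alpha\,\EN(\U,\V),\\
\EN(\U,\V)&=\|\U\|_F^2+\|\V\|_F^2+\sqrt{\Gamma/s_1}\,\|\U\|_1+\sqrt{\Gamma/s_2}\,\|\V\|_1.
\end{align*}
For subgaussian and several other measurement ensembles, we prove the following uniform guarantees.
\begin{enumerate}
\item If $m\gtrsim d$, minimizing $T$ recovers every $\X_\star\in S$ with error $\mathcal O(\|\Eta\|_2)$.
\item If $m\gtrsim\bar d$, minimizing the convex functional $F$ does the same for every $\X_\star\in\bar S$.
\item If $m\gtrsim d$, all three methods have error $\mathcal O(\|\Eta\|_2+\Gamma R\sqrt{d/m})$ on $\Gamma K$.
\item For $J_\alpha$, the dead zone disappears at $\X_\star\in\bar S\cap\Gamma K$ once $m\gtrsim(\Gamma R/\sigma_R(\X_\star))^2d$. It does not disappear uniformly on $\bar S$, already for $R=2$.
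\end{enumerate}
The sample complexities in 1 and 2 are optimal up to constants. So is the error in 3 when $m\le\min\{n_1,n_2\}^{1-c}$ for a fixed $c>0$.

\textbf{Comparison with \cite{Maly} and \cite{MRD}:} In contrast to \eqref{eq:Maly}, items 1 and 2 give exact recovery from noiseless data, and the parameters of $T$ and $F$ depend neither on $\Gamma$ nor on the noise level. Item 2 takes the optimal convex guarantee from rank one to every rank; we know of no earlier result of this kind. Item 3 replaces the decay $m^{-1/4}$ in \eqref{eq:Maly} by $m^{-1/2}$. That exponent can also be extracted from the proofs in \cite{Maly}, so the new part of item 3 is the smaller logarithmic factor and its optimality. Item 4 answers the open question for the functional for which it was posed.

\subsection{Related work II}

Several ingredients are borrowed. The construction \eqref{eq:N} follows \cite{ROV}, with $g$ in place of the nuclear norm, and Lemma \ref{lem:growth} is modelled on the rank-one estimate \cite[Lemma 1]{MRD}. Our proof of it uses Maurey's empirical method \cite{Pisier}. Trimmed penalties are known for vectors \cite{BCM}, and the unsquared data term comes from the square-root lasso \cite{BCW}. The analysis of $T$ follows the theory of ideal decoders in \cite{Bourrier}.

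On the probabilistic side we use, like \cite{Maly}, Mendelson's small ball method \cite{Mendelson,Tropp}. Zhang and Kileel \cite{ZK} bounded covering numbers of general polynomial images, with a logarithmic dependence on the ambient dimension. We avoid that factor by combining Warren's theorem \cite{Warren} with Dudley's random separation argument \cite{Dudley}. Finally, the vector elastic net with fixed weights is known to fail at uniform recovery \cite{ACV}. The failure in Theorem \ref{thm:negative} is different, since it persists when $\Gamma$ is adapted to the signal.

\subsection{Outline and Notation}

Section \ref{sec:main} contains the results and the short proofs. The longer proofs are collected in Section \ref{sec:proofs}, and Section \ref{sec:discussion} lists what remains open.

We write $[n]=\{1,\dots,n\}$. For matrices, $\|\cdot\|_0$ and $\|\cdot\|_1$ are taken entrywise, $\|\cdot\|_*$ and $\|\cdot\|_{2\to2}$ are the nuclear and operator norms, $\langle\cdot,\cdot\rangle$ is the Frobenius product, and $\sigma_R$ is the $R$-th largest singular value. Constants $c,C$ and those hidden in $\lesssim$ are absolute unless stated otherwise. We often use the following standard fact. If a non-negative, non-increasing sequence $\ba$ is cut into consecutive blocks $\ba^{(1)},\ba^{(2)},\dots$ of length $k$, then $\|\ba^{(j+1)}\|_2\le\|\ba^{(j)}\|_1/\sqrt k$, and hence
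\begin{align}\label{eq:blocks}
\sum_{j\ge2}\|\ba^{(j)}\|_2\le\|\ba\|_1/\sqrt k.
\end{align}

\section{Main Results}\label{sec:main}

We first record properties of the regularizers that do not involve $\A$. We then derive error bounds from an injectivity condition, verify this condition for random operators, and turn to lower bounds.

\subsection{General Properties of the Regularizers}

\begin{lemma}[Sparsity defect]\label{lem:defect}
\begin{enumerate}[(i)]
\item For all $\U,\V$, one has $\Omega(\U\V^\top)\le\nu_1(\U)\nu_2(\V)$.
\item For all $\U,\V$, there is $\X\in S$ with $\Omega(\U\V^\top-\X)\le\Theta(\U,\V)$.
\item Every $\X\in S$ has a decomposition with $\Theta=0$. Every $\X\in\Gamma K$ satisfies $\Omega(\X)\le4\Gamma R$ and has a decomposition with $\Theta\le8\Gamma R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:blocks}, the column $\bu_r$ of $\U$ is a sum of $Rs_1$-sparse vectors whose Euclidean norms add up to at most $a_r=\|\bu_r\|_2+\|\bu_r\|_1/\sqrt{Rs_1}$. Define $b_r$ in the same way for $\V$. Then $\Omega(\U\V^\top)\le\sum_ra_rb_r\le\|\ba\|_2\|\bb\|_2\le\nu_1(\U)\nu_2(\V)$. For (ii), take $\X=(\U-\U^\flat)(\V-\V^\flat)^\top$ and apply (i) to both terms of $\U\V^\top-\X=\U^\flat\V^\top+(\U-\U^\flat)(\V^\flat)^\top$. The first claim of (iii) is clear. The second follows since elements of $\Gamma K$ have factors with $\nu_1(\U),\nu_2(\V)\le2\sqrt{\Gamma R}$.
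\end{proof}

The next lemma is the key to the convex result. It says that a direction in which $N$ does not increase is, up to a constant factor, a convex combination of jointly sparse low-rank matrices of the same Frobenius norm. It is proved in Section \ref{sec:growth}.

\begin{lemma}[Growth of $N$]\label{lem:growth}
There is an absolute constant $C_0$ such that, for all $\X\in\bar S$ and $\HH\in\R^{n_1\times n_2}$,
\begin{align*}
N(\X+\HH)-N(\X)\ge C_0^{-1}\|\HH\|_{\bar S}-4\|\HH\|_F.
\end{align*}
\end{lemma}

\subsection{Reconstruction Properties of Minimizers}

We replace the constant tolerance in \cite[Definition 2.3]{Maly} by one that scales with the matrix.

\begin{definition}[Homogeneous injectivity]
The operator $\A$ is homogeneously injective with constants $\gamma,\bar\rho,\rho>0$ if
\begin{align}\label{eq:inj}
\|\A(\Y+\Z)\|_2\ge\gamma\|\Y+\Z\|_F-\bar\rho\|\Y\|_{\bar S}-\rho\|\Z\|_D\qquad\text{for all }\Y,\Z\in\R^{n_1\times n_2}.
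\end{align}
\end{definition}

The functional $F$ is coercive and has minimizers. Since $T$ is not coercive, we allow approximate minimizers for it.

\begin{theorem}[Reconstruction without dead zone]\label{thm:main}
Let $\A$ satisfy \eqref{eq:inj} and let $\y=\A(\X_\star)+\Eta$.
\begin{enumerate}[(i)]
\item Let $\rho\le\gamma/2$ and $\lambda\ge2\rho$. If $T(\U,\V)\le\inf T+\eps$, then, for every decomposition $\X_\star=\U_\star\V_\star^\top$,
\begin{align*}
\|\U\V^\top-\X_\star\|_F\le\frac4\gamma\big(\|\Eta\|_2+\lambda\Theta(\U_\star,\V_\star)\big)+\frac{2\eps}\gamma.
\end{align*}
\item Let $C_0\bar\rho\le\bar\lambda\le\gamma/8$ and $\lambda\ge\rho+4\bar\lambda$. For every $\X_\star\in\R^{n_1\times n_2}$, each minimizer of $F$ satisfies
\begin{align*}
\|\hat\Y+\hat\Z-\X_\star\|_F\le\frac4\gamma\Big(\|\Eta\|_2+\lambda\inf_{\X\in\bar S}\Omega(\X_\star-\X)\Big).
\end{align*}
\end{enumerate}
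\end{theorem}

\begin{proof}
(i) Put $\HH=\U\V^\top-\X_\star$ and $\vartheta=\Theta(\U,\V)+\Theta(\U_\star,\V_\star)$. Lemma \ref{lem:defect}(ii) provides $\HH_0\in S-S\subset D$ with $\|\HH-\HH_0\|_D\le\vartheta$. Hence $\|\HH\|_D\le\|\HH_0\|_F+\vartheta\le\|\HH\|_F+2\vartheta$, and \eqref{eq:inj} with $\Y=\0$ gives
\begin{align*}
(\gamma-\rho)\|\HH\|_F\le\|\A(\HH)\|_2+2\rho\vartheta\le T(\U,\V)+T(\U_\star,\V_\star)\le2T(\U_\star,\V_\star)+\eps.
\end{align*}
Since $T(\U_\star,\V_\star)=\|\Eta\|_2+\lambda\Theta(\U_\star,\V_\star)$, the claim follows.

(ii) Fix $\X\in\bar S$ and put $\HH_1=\hat\Y-\X$, $\HH_2=\hat\Z-(\X_\star-\X)$, and $\HH=\HH_1+\HH_2$. From $F(\hat\Y,\hat\Z)\le F(\X,\X_\star-\X)$ and the triangle inequality,
\begin{align*}
\|\A(\HH)\|_2+\bar\lambda\big(N(\X+\HH_1)-N(\X)\big)+\lambda\Omega(\HH_2)\le2\|\Eta\|_2+2\lambda\Omega(\X_\star-\X).
\end{align*}
By \eqref{eq:inj}, Lemma \ref{lem:growth}, and $\|\HH_1\|_F\le\|\HH\|_F+\Omega(\HH_2)$, the left-hand side is at least
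\begin{align*}
(\gamma-4\bar\lambda)\|\HH\|_F+(\bar\lambda/C_0-\bar\rho)\|\HH_1\|_{\bar S}+(\lambda-\rho-4\bar\lambda)\Omega(\HH_2),
\end{align*}
which is at least $\frac\gamma2\|\HH\|_F$.
\end{proof}

We now turn to $J_\alpha$. Call $(\U,\V)$ \emph{admissible} if $\|\y-\A(\U\V^\top)\|_2\le2\|\Eta\|_2$ and $\EN(\U,\V)\le\EN(\U_\star,\V_\star)$ for every decomposition $\X_\star=\U_\star\V_\star^\top$. Comparing values of $J_\alpha$ shows that a global minimizer with residual between $\|\Eta\|_2$ and $2\|\Eta\|_2$ is admissible. This is the tuning used in \cite{Maly}. For $\Eta=\0$, the same comparison shows that all accumulation points of global minimizers as $\alpha\to0$ are admissible.

\begin{theorem}[Elastic net]\label{thm:enet}
Let $\A$ satisfy \eqref{eq:inj}, let $\X_\star\in\Gamma K$, and let $(\U,\V)$ be admissible. Then
\begin{align*}
\|\U\V^\top-\X_\star\|_F\le\gamma^{-1}\big(3\|\Eta\|_2+40\rho\Gamma R\big).
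\end{align*}
If moreover $\X_\star\in\bar S$ and $\sigma_R(\X_\star)\ge1360\,\rho\Gamma R/\gamma$, then $\|\U\V^\top-\X_\star\|_F\le6\|\Eta\|_2/\gamma$.
\end{theorem}

The singular value decomposition shows that every non-zero $\X_\star\in\bar S$ lies in $\Gamma K$ for $\Gamma R=\|\X_\star\|_*$.\footnote{In \cite[Theorem 2.4]{Maly} the Frobenius norm appears at this place. The nuclear norm is needed, because $\|\X\|_*\le\Gamma R$ on $\Gamma K$.} Some assumption on $\sigma_R(\X_\star)$ is necessary, as the next result shows.

\begin{theorem}[A true dead zone]\label{thm:negative}
Let $R=2$, $s_1=s_2=s\ge2$, and $n_2\ge s+2m$, and let the $\bA_i$ have independent standard Gaussian entries. Let $\bu,\bv$ equal $(s-1)^{-1/2}$ on $\{2,\dots,s\}$ and zero elsewhere, and set
\begin{align*}
\X_\star=\be_1\be_1^\top+\sigma\bu\bv^\top\in\bar S,\qquad0<\sigma\le\tfrac1{64}\min\{1,s/m\}.
\end{align*}
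With probability at least $1-2e^{-cm}$, the following holds. For each $\Gamma>0$ there is $r>0$ such that $\|\U\V^\top-\X_\star\|_F\ge r$ for every $\y\in\R^m$, every $\alpha>0$, and every global minimizer $(\U,\V)$ of $J_\alpha$.
\end{theorem}

At condition number $\kappa\ge64$, exact recovery by $J_\alpha$ thus needs $m\gtrsim\min\{\kappa s,n_2-s\}$, whereas the requirements of $T$ and $F$ do not involve $\kappa$. Both theorems are proved in Section \ref{sec:enet}.

\subsection{Homogeneous Injectivity}

Let the $\bA_i$ be i.i.d.\ copies of a random matrix $\bA$ such that, for some $\theta,q>0$,
\begin{align}\label{eq:smallball}
\Pr\big[|\langle\bA,\Z\rangle|\ge\theta\|\Z\|_F\big]\ge q\qquad\text{for all }\Z.
\end{align}
With independent random signs $\eps_i$, define the mean empirical width of a symmetric cone $M$ by
\begin{align*}
w_m(M)=\EE\sup_{\Z\in M,\ \|\Z\|_F=1}\langle\G,\Z\rangle,\qquad\G=\frac1{\sqrt m}\sum_{i=1}^m\eps_i\bA_i.
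\end{align*}

\begin{theorem}[Injectivity of random operators]\label{thm:inj}
Assume \eqref{eq:smallball}, and let $\gamma=\theta q/4$, $\bar\rho\ge8w_m(\bar S)/\sqrt m$, and $\rho\ge8w_m(D)/\sqrt m$. Then \eqref{eq:inj} holds with probability at least $1-e^{-q^2m/32}$. One may take
\begin{align}\label{eq:rho}
\bar\rho=C\mathcal K\big(\sqrt{\bar d/m}+\bar d/m\big),\qquad\rho=C\mathcal K\big(\sqrt{d/m}+d/m\big)
\end{align}
in each of the following cases.
\begin{enumerate}[(a)]
\item $\|\EE\bA\|_{2\to2}\le\mathcal K$, and $\|\langle\bA-\EE\bA,\Z\rangle\|_{L_r}\le\mathcal Kr\|\Z\|_F$ for all $\Z$ and $r\ge1$.
\item The entries of $\bA$ are i.i.d.\ copies of a centered variable $\xi$ of unit variance, and $\sqrt p\,\|\xi\|_{L_p}\le m^{1/2-1/p}$ for some $p\ge\max\{4,2\log(n_1n_2)\}$. Here $\mathcal K=1$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:inj}. Inserting \eqref{eq:rho} and Lemma \ref{lem:defect}(iii) into Theorems \ref{thm:main} and \ref{thm:enet} gives the guarantees announced above.

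\begin{corollary}\label{cor:main}
Assume \eqref{eq:smallball} and either (a) or (b). Set $\bar\lambda=C_0\bar\rho$ and $\lambda=2\rho+4\bar\lambda$, with $\bar\rho,\rho$ from \eqref{eq:rho}. Let $\hat\X_T,\hat\X_F,\hat\X_J$ be the estimates given by an $\eps$-minimizer of $T$, a minimizer of $F$, and an admissible pair. With probability at least $1-e^{-q^2m/32}$, the following holds for all $\X_\star$, $\Eta$, and $\Gamma$, with constants depending only on $\theta,q,\mathcal K$.
\begin{enumerate}[(i)]
\item If $m\gtrsim d$ and $\X_\star\in S$, then $\|\hat\X_T-\X_\star\|_F\lesssim\|\Eta\|_2+\eps$.
\item If $m\gtrsim\bar d$ and $\X_\star\in\bar S$, then $\|\hat\X_F-\X_\star\|_F\lesssim\|\Eta\|_2$.
\item If $m\gtrsim d$ and $\X_\star\in\Gamma K$, then all three errors are $\lesssim\|\Eta\|_2+\Gamma R\sqrt{d/m}$, with $\eps$ added for $\hat\X_T$.
\item If $\X_\star\in\bar S\cap\Gamma K$ and $m\gtrsim(\Gamma R/\sigma_R(\X_\star))^2d$, then $\|\hat\X_J-\X_\star\|_F\lesssim\|\Eta\|_2$.
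\end{enumerate}
\end{corollary}

\subsubsection{Subgaussian and heavy-tailed measurements}

Isotropic subgaussian matrices satisfy (a), and they satisfy \eqref{eq:smallball} by the Paley--Zygmund inequality. Case (b) needs only logarithmically many moments. There the same inequality gives \eqref{eq:smallball} with constants depending on $\EE\xi^4$.

\subsubsection{Rank-1 measurements}

Let $\ba,\bb$ be independent standard Gaussian vectors. A quadratic polynomial $f$ in Gaussian variables satisfies $\|f\|_{L_r}\le(r-1)\|f\|_{L_2}$ for $r\ge2$, by hypercontractivity. Hence $\bA=\ba\bb^\top$ satisfies (a) and \eqref{eq:smallball} with absolute constants. So does $\bA=\ba\ba^\top$, except that \eqref{eq:smallball} holds only for symmetric $\Z$. The proof of Theorem \ref{thm:inj} then yields \eqref{eq:inj} whenever $\Y+\Z$ is symmetric. We apply \eqref{eq:inj} only to the reconstruction error, so Corollary \ref{cor:main} remains valid if $\X_\star$ is symmetric and the estimates are constrained to be symmetric. This supplies the explicit sample complexity left open after \cite[Lemma 2.12]{Maly}.

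\begin{remark}
For $m\gtrsim d$, we obtain $\|\A(\Z)\|_2\ge\frac\gamma2\|\Z\|_F$ on $S-S$. Non-orthogonality alone therefore does not prevent a scale-invariant lower bound. The counterexample in \cite[Remark 2.9]{Maly} also relies on the factors being only effectively sparse.
\end{remark}

\subsection{Optimality}

The lower bounds follow from classical facts about sparse vectors.

\begin{proposition}\label{prop:lower}
Let $\A$ be any linear operator and $\Phi\colon\R^m\to\R^{n_1\times n_2}$ any map.
\begin{enumerate}[(i)]
\item Let $\beta\ge1$. Suppose that $\|\A(\X)\|_2\le\beta\|\X\|_F$ and $\|\Phi(\A(\X)+\Eta)-\X\|_F\le\beta\|\Eta\|_2$ for all $\X\in M$ and all $\Eta$. If $M=S$ and $R\le\min\{n_1,n_2\}$, then $m\log(2\beta)\gtrsim d$. If $M=\bar S$ and $R\le\min\{s_1,s_2\}$, then $m\log(2\beta)\gtrsim\bar d$.
\item If $i\in\{1,2\}$ and $m<n_i$, then
\begin{align*}
\sup_{\X\in\Gamma K}\|\Phi(\A(\X))-\X\|_F\gtrsim\Gamma R\min\Big\{1,\sqrt{Rs_i\log(en_i/m)/m}\Big\}.
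\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The hypothesis gives $\|\X-\X'\|_F\le\beta\|\A(\X-\X')\|_2$ on $M$. Comparing volumes in $\R^m$, a $\frac12$-separated subset of the unit ball of $M$ has at most $(1+4\beta^2)^m$ points. The $k$-sparse vectors in the unit ball of $\R^n$ contain such a subset with at least $\max\{2^k,(n/4k)^{k/2}\}\ge e^{ck\log(en/k)}$ points, by a volume argument and \cite[Lemma 10.12]{FR}. Now $S$ contains isometric copies of the $Rs_i$-sparse vectors of $\R^{Rn_i}$: let the other factor consist of $R$ distinct coordinate vectors. Likewise, $\bar S$ contains copies of $\R^{Rs_i}$ and of the $s_i$-sparse vectors of $\R^{n_i}$.

(ii) Let $i=1$; the other case is symmetric. By the Garnaev--Gluskin bound \cite[Theorem 10.5]{FR}, the kernel of $\x\mapsto\A(\x\be_1^\top)$ contains $\x\ne\0$ with $\|\x\|_2\gtrsim\min\{1,\sqrt{\log(en_1/m)/m}\}\|\x\|_1$. Normalize so that $\max\{\|\x\|_2,\|\x\|_1/\sqrt{Rs_1}\}=1$. The matrices $\pm\Gamma R\,\x\be_1^\top$ lie in $\Gamma K$ and have the same measurements, so $\Phi$ errs by at least $\Gamma R\|\x\|_2$ on one of them.
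\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:growth}}\label{sec:growth}

Let $I_1$ and $I_2$ index the non-zero rows and columns of $\X$. Let $\PP$ and $\Q$ be the orthogonal projections onto its column and row space, with complements $\PP^\perp$ and $\Q^\perp$. Set $\Delta=N(\X+\HH)-N(\X)+3\|\HH\|_F$. We have to show that $\|\HH\|_{\bar S}\lesssim\Delta+\|\HH\|_F$.

We say that $\B$ has \emph{size at most $t$} if it has rank at most $tR$, at most $ts_1$ non-zero rows outside $I_1$, and at most $ts_2$ non-zero columns outside $I_2$. Size is subadditive. A matrix of size at most $t$ satisfies
\begin{align}\label{eq:size}
\|\B\|_{\bar S}\le(t+2)^{3/2}\|\B\|_F.
\end{align}
Indeed, cut its non-zero rows into groups of $s_1$, its non-zero columns into groups of $s_2$, and the singular value decomposition of each block into groups of $R$ terms. This writes $\B$ as a sum of at most $(t+2)^3$ mutually orthogonal elements of $\bar S$, and Cauchy--Schwarz gives \eqref{eq:size}.

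\paragraph{Step 1: A subgradient.}
Define the seminorms
\begin{align*}
\gout(\Y)=\frac1{\sqrt{s_1}}\sum_{i\notin I_1}\|\Y_{i,:}\|_2+\frac1{\sqrt{s_2}}\sum_{j\notin I_2}\|\Y_{:,j}\|_2,\qquad g'(\Y)=\frac{\|\Y\|_*}{\sqrt R}+\gout(\Y).
\end{align*}
Obtain $\W_0,\W_1,\W_2$ from $\X$ by normalizing to one its non-zero singular values, rows, and columns, respectively. The matrix $\W=\W_0/\sqrt R+\W_1/\sqrt{s_1}+\W_2/\sqrt{s_2}$ satisfies $\|\W\|_F\le3$ and $\langle\W,\X\rangle=g(\X)\ge N(\X)$. Duality of the nuclear and operator norms gives $\|\Y\|_*\ge\langle\W_0,\Y\rangle+\|\PP^\perp\Y\Q^\perp\|_*$. Applying Cauchy--Schwarz to the rows in $I_1$ and the columns in $I_2$, we get, for every $\Y$,
\begin{align}\label{eq:subgrad}
g(\Y)\ge\langle\W,\Y\rangle+\|\PP^\perp\Y\Q^\perp\|_*/\sqrt R+\gout(\Y).
\end{align}
Let $\X+\HH=\sum_k\Y_k$ be optimal in \eqref{eq:N}, and set $\M_k=\PP^\perp\Y_k\Q^\perp$, so that $\sum_k\M_k=\PP^\perp\HH\Q^\perp$. For $i\notin I_1$, row $i$ of $\M_k$ is $(\Y_k)_{i,:}\Q^\perp$, and similarly for columns. Hence $\gout(\M_k)\le\gout(\Y_k)$, and $\M_k$ has at most $s_1$ non-zero rows outside $I_1$ and $s_2$ non-zero columns outside $I_2$. Summing \eqref{eq:subgrad} over the $\Y_k$ and using $\gout(\HH)=\gout(\X+\HH)\le\sum_k\gout(\Y_k)$, we obtain
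\begin{align}\label{eq:budget}
\sum_kg'(\M_k)\le\Delta\qquad\text{and}\qquad\gout(\HH)\le\Delta.
\end{align}

\paragraph{Step 2: The tangential part.}
We have $\HH-\PP^\perp\HH\Q^\perp=\HH\Q+\PP\HH-\PP\HH\Q$, and the last term lies in $\bar S$. The restriction of $\HH\Q$ to any $s_1$ rows also lies in $\bar S$. Take $I_1$ as one group of rows, and group the others by decreasing norm. Then \eqref{eq:blocks} gives $\|\HH\Q\|_{\bar S}\le2\|\HH\|_F+s_1^{-1/2}\sum_{i\notin I_1}\|\HH_{i,:}\|_2$. Treating $\PP\HH$ in the same way,
\begin{align}\label{eq:tangent}
\|\HH-\PP^\perp\HH\Q^\perp\|_{\bar S}\le5\|\HH\|_F+\Delta.
\end{align}

\paragraph{Step 3: Dyadic decomposition.}
For a non-negative, non-increasing finite sequence $\ba$, let $\tail_x(\ba)=(\sum_{i>x}a_i^2)^{1/2}$. For every $n\ge1$,
\begin{align}\label{eq:hardy}
\sum_{j\ge0}2^{-j/2}\,\tail_{2^{-j}n}(\ba)\le4\|\ba\|_1/\sqrt n.
\end{align}
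The left-hand side is sublinear and the right-hand side is linear on the cone of such sequences. It thus suffices to consider $\ell$ ones followed by zeros. Then only indices with $2^{-j}<\ell/n$ contribute, each by at most $2^{-j/2}\sqrt\ell$, and \eqref{eq:hardy} follows.

Fix $k$ and write $\M=\M_k$. For $j\ge0$, define $\M^{(j)}$ as follows. Truncate the singular value decomposition of $\M$ after $\lfloor2^{-j}R\rfloor$ terms. Then set all rows to zero, except those in $I_1$ and those at the positions of the $\lfloor2^{-j}s_1\rfloor$ largest rows of $\M$ outside $I_1$. Do the same for the columns. The matrix $\M^{(j)}$ has size at most $2^{-j}$ and vanishes for $2^j>R$. Let $\ba,\bb,\mathbf c$ be the ordered singular values, row norms outside $I_1$, and column norms outside $I_2$ of $\M$. Since deleting rows and columns is a contraction,
\begin{align*}
\|\M-\M^{(j)}\|_F\le\tail_{2^{-j}R}(\ba)+\tail_{2^{-j}s_1}(\bb)+\tail_{2^{-j}s_2}(\mathbf c).
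\end{align*}
By \eqref{eq:hardy}, $\sum_j2^{-j/2}\|\M-\M^{(j)}\|_F\le4g'(\M)$. The increments $\M^{(j)}-\M^{(j+1)}$ add up to $\M^{(0)}$, have size at most $2^{1-j}$, and satisfy
\begin{align}\label{eq:increments}
\sum_{j\ge0}\sqrt{2^{1-j}}\,\|\M^{(j)}-\M^{(j+1)}\|_F\le4\sqrt2(1+\sqrt2)g'(\M)\le14g'(\M).
\end{align}
For $j=0$, no non-zero row or column is deleted. Hence $\M-\M^{(0)}$ consists of the singular triplets of $\M$ after the first $R$. Each group of $R$ such triplets has size at most one, so \eqref{eq:blocks} and \eqref{eq:size} give $\|\M-\M^{(0)}\|_{\bar S}\le6g'(\M)$.

Now set $\B=\sum_k\M_k^{(0)}$. By \eqref{eq:budget},
\begin{align}\label{eq:rest}
\|\PP^\perp\HH\Q^\perp-\B\|_{\bar S}\le6\Delta,\qquad\|\B\|_F\le\|\HH\|_F+6\Delta.
\end{align}
By \eqref{eq:budget} and \eqref{eq:increments}, $\B$ is a finite sum of non-zero matrices $\B_\ell$ of size at most $t_\ell\in(0,2]$, with $\Lambda:=\sum_\ell\sqrt{t_\ell}\|\B_\ell\|_F\le14\Delta$.

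\paragraph{Step 4: Random regrouping.}
Bounding each $\|\B_\ell\|_{\bar S}$ separately would lose the factors $\sqrt{t_\ell}$. We instead merge the small pieces at random. Assume $\Lambda>0$, since otherwise $\B=\0$. Let $\chi_\ell\in\{0,1\}$ be independent with means $p_\ell=\min\{1,\|\B_\ell\|_F/(\Lambda\sqrt{t_\ell})\}$, and put
\begin{align*}
\tilde\B=\sum_\ell\frac{\chi_\ell}{p_\ell}\B_\ell,\qquad\tau=\sum_\ell\chi_\ell t_\ell.
\end{align*}
Then $\EE\tilde\B=\B$, the size of $\tilde\B$ is at most $\tau$, and
\begin{align*}
\EE\|\tilde\B\|_F^2\le\|\B\|_F^2+\sum_{\ell\colon p_\ell<1}\frac{\|\B_\ell\|_F^2}{p_\ell}\le\|\B\|_F^2+\Lambda^2.
\end{align*}
Since $\sum_\ell p_\ell t_\ell\le1$ and $e^t-1\le4t$ on $[0,2]$, we have $\EE e^\tau\le e^4$, and so $\EE(\tau+2)^3\lesssim1$. Jensen's inequality, \eqref{eq:size}, and Cauchy--Schwarz yield
\begin{align*}
\|\B\|_{\bar S}\le\EE\|\tilde\B\|_{\bar S}\le\big(\EE(\tau+2)^3\big)^{1/2}\big(\EE\|\tilde\B\|_F^2\big)^{1/2}\lesssim\|\B\|_F+\Lambda.
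\end{align*}
Together with \eqref{eq:tangent} and \eqref{eq:rest}, this proves $\|\HH\|_{\bar S}\lesssim\Delta+\|\HH\|_F$. \qed

\subsection{Proofs of Theorems \ref{thm:enet} and \ref{thm:negative}}\label{sec:enet}

\begin{proof}[Proof of Theorem \ref{thm:enet}]
Dividing the factors by $\sqrt\Gamma$ and $\X_\star,\y,\Eta$ by $\Gamma$, we may assume $\Gamma=1$. Put $\HH=\U\V^\top-\X_\star$ and $h=\|\HH\|_F$. Admissibility and \eqref{eq:inj} give
\begin{align}\label{eq:basic}
\gamma h\le3\|\Eta\|_2+\rho\,\Omega(\HH).
\end{align}
Moreover $\EN(\U,\V)\le4R$, so $\|\U\|_F,\|\V\|_F\le2\sqrt R$ and $\nu_1(\U),\nu_2(\V)\le6\sqrt R$. Lemma \ref{lem:defect} gives $\Omega(\HH)\le40R$, which proves the first claim.

For the second claim, write $\sigma=\sigma_R(\X_\star)$. By \eqref{eq:basic} it suffices to prove
\begin{align}\label{eq:cone}
\Omega(\HH)\le680Rh/\sigma.
\end{align}
For $h>\sigma/2$ this follows from $\Omega(\HH)\le40R$. Let $h\le\sigma/2$ and set $\zeta=4\sqrt Rh/\sigma\le2\sqrt R$. We construct a decomposition of $\X_\star$ close to $(\U,\V)$.

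Let $I_1,I_2$ index the non-zero rows and columns of $\X_\star$, and let $\PP$ project onto its column space. Obtain $\U_0,\V_0$ from $\U,\V$ by setting the rows outside $I_1$, resp.\ $I_2$, to zero, and put $\tilde\U=\PP\U=\PP\U_0$. Then $\|\tilde\U\V_0^\top-\X_\star\|_F\le h$, so $\sigma_R(\tilde\U\V_0^\top)\ge\sigma/2$. Consequently, each of $\tilde\U,\U_0,\V_0$ has $R$-th singular value at least $\sigma/(4\sqrt R)$. In particular, $\tilde\U$ has the same column space as $\X_\star$. With the pseudoinverse $\tilde\U^+$, the matrix $\tilde\V=(\tilde\U^+\X_\star)^\top$ therefore satisfies $\tilde\U\tilde\V^\top=\X_\star$. The matrices
\begin{align*}
(\U-\tilde\U)\V_0^\top,\qquad\U_0(\V-\V_0)^\top,\qquad\tilde\U(\V_0-\tilde\V)^\top
\end{align*}
are orthogonal projections of $\HH$. Hence $\U-\tilde\U$, $\V-\V_0$, and $\V_0-\tilde\V$ have Frobenius norm at most $\zeta$. So do $\U-\U_0$ and $\U_0-\tilde\U$, which are restrictions of $\U-\tilde\U$.

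The matrices $\U_0-\tilde\U$ and $\V_0-\tilde\V$ have at most $Rs_1$, resp.\ $Rs_2$, non-zero entries. By admissibility,
\begin{align*}
\EN(\U_0,\V_0)+\EN(\U-\U_0,\V-\V_0)&=\EN(\U,\V)\le\EN(\tilde\U,\tilde\V)\\
&\le\EN(\U_0,\V_0)+2\big(4\sqrt R\zeta+\zeta^2+\sqrt R\zeta\big).
\end{align*}
Thus $\EN(\U-\U_0,\V-\V_0)\le14\sqrt R\zeta$. This gives $\nu_1(\U-\U_0),\nu_2(\V-\V_0)\le15\zeta$, and then $\nu_1(\U-\tilde\U),\nu_2(\V-\tilde\V)\le17\zeta$. Also $\nu_1(\tilde\U)\le2\|\tilde\U\|_F\le4\sqrt R$. Applying Lemma \ref{lem:defect}(i) to $\HH=(\U-\tilde\U)\V^\top+\tilde\U(\V-\tilde\V)^\top$ yields $\Omega(\HH)\le170\sqrt R\zeta$, which is \eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
The idea is that the weak component of $\X_\star$ incurs a penalty of order $\sqrt\sigma$, while imitating its measurements within the strong component costs only order $\sigma$. Put $\omega=\sqrt{\Gamma/s}$ and $b=\sigma(s-1)$. We first show that every decomposition $\X_\star=\U\V^\top=\bu_1\bv_1^\top+\bu_2\bv_2^\top$ satisfies
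\begin{align}\label{eq:cost}
\EN(\U,\V)\ge2+2\sigma+2\omega(1+\sqrt b).
\end{align}
Split a matrix into four blocks by separating its first row and first column, and record the $\ell_1$-norms of the blocks. This maps $\X_\star$ to $\mathrm{diag}(1,b)$, maps matrices of rank at most one to singular $2\times2$ matrices, and does not increase $\ell_1$-distances. So $\X_\star$ has $\ell_1$-distance at least $\mu=\min\{1,b\}$ from all matrices of rank at most one. The numbers $a_i=\|\bu_i\|_1\|\bv_i\|_1$ therefore satisfy $a_1,a_2\ge\mu$ and $a_1+a_2\ge1+b$. It follows that $a_1a_2\ge\mu(1+b-\mu)=b$, and
\begin{align*}
\|\U\|_1+\|\V\|_1\ge2(\sqrt{a_1}+\sqrt{a_2})\ge2(1+\sqrt b).
\end{align*}
Together with $\|\U\|_F^2+\|\V\|_F^2\ge2\|\X_\star\|_*=2+2\sigma$, this proves \eqref{eq:cost}.

On vectors supported in $\{s+1,\dots,s+2m\}$, the map $\w\mapsto\A(\be_1\w^\top)$ is an $m\times2m$ Gaussian matrix divided by $\sqrt m$. With probability at least $1-2e^{-cm}$, its $m$-th singular value is at least $1/4$ and $\|\A(\bu\bv^\top)\|_2\le2$, see \cite[Theorem 9.26]{FR}. Let $\Psi$ be its right inverse of norm at most $4$. For any $\X$, put $\w(\X)=\Psi\A(\X-\be_1\be_1^\top)$. The product of the pair $([\be_1,\0],[\be_1+\w(\X),\0])$ has the same measurements as $\X$, and the penalty of this pair is
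\begin{align*}
f(\X)=2+\|\w(\X)\|_2^2+\omega\big(2+\|\w(\X)\|_1\big).
\end{align*}
Every global minimizer of $J_\alpha$ thus satisfies $\EN(\U,\V)\le f(\U\V^\top)$, whatever $\y$ and $\alpha$ are. If products of such minimizers converged to $\X_\star$, the factors would be bounded. A subsequence would then converge to a decomposition of $\X_\star$ with penalty at most
\begin{align*}
f(\X_\star)\le2+64\sigma^2+\omega\big(2+8\sqrt{2m}\,\sigma\big).
\end{align*}
Our choice of $\sigma$ gives $64\sigma^2<2\sigma$ and $8\sqrt{2m}\,\sigma\le2\sqrt b$, contradicting \eqref{eq:cost}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inj}}\label{sec:inj}

Because of cancellations, a matrix of unit norm in $D$ may have very large sparse factors. We therefore do not cover the factors, and count sign patterns instead. Put $d_M=\bar d$ for $M=\bar S$ and $d_M=2d$ for $M=D$, and let $M_1$ be the set of elements of $M$ of unit Frobenius norm.

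\begin{lemma}[Entropy and width]\label{lem:entropy}
Let $M\in\{\bar S,D\}$. For $\eps\in(0,1]$, every $\eps$-separated subset of $M_1$ has at most $(e/\eps)^{Cd_M}$ points. If a random matrix $\G$ satisfies $\|\langle\G,\Z\rangle\|_{L_r}\le(a\sqrt r+br)\|\Z\|_F$ for all $\Z$ and $r\ge2$, then
\begin{align*}
\EE\sup_{\Z\in M_1}\langle\G,\Z\rangle\lesssim a\sqrt{d_M}+b\,d_M.
\end{align*}
\end{lemma}

\begin{proof}
By fixing the supports of the factors, we write $M$ as a union of at most $e^{d_M}$ images of $\R^k$ under quadratic maps. Here $k=R(s_1+s_2)$ for $\bar S$ and $k=2R(s_1+s_2)$ for $D$, so $k\le d_M$.

Take an $\eps$-separated subset of $M_1$ with $e^x$ points, where we may assume $x\ge k$. Draw $\ell=\lceil2\pi x/\eps\rceil\le8x/\eps$ independent standard Gaussian linear forms. Two of the points enclose an angle of at least $\eps$, so all $\ell$ signs agree on them with probability at most $(1-\eps/\pi)^\ell\le e^{-2x}$. There are fewer than $e^{2x}$ pairs. Hence, for some choice of the forms, all points have distinct sign vectors in $\{\pm1\}^\ell$. By Warren's theorem \cite{Warren}, $\ell\ge k$ polynomials of degree at most two in $k$ variables attain at most $(8e\ell/k)^k$ such vectors. Therefore
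\begin{align*}
x\le d_M+k\log\frac{64ex}{k\eps}\le d_M+k\log\frac{64e}\eps+\frac xe,
\end{align*}
which proves the first claim.

For $j\ge0$, let $\pi_j(\Z)$ be a point nearest to $\Z$ in a maximal $2^{-j}$-separated subset of $M_1$, and let $\pi_{-1}(\Z)=\0$. The increments $\pi_j(\Z)-\pi_{j-1}(\Z)$ have norm at most $3\cdot2^{-j}$ and take at most $e^{r_j}$ values, where $r_j=C(j+1)d_M\ge2$. Using the $L_{r_j}$-norm, the expected maximum of their products with $\G$ is at most $3e\,2^{-j}(a\sqrt{r_j}+br_j)$. Summing over $j$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
We use the small ball inequality in the form of \cite[Proposition 5.1]{Tropp}. Under \eqref{eq:smallball}, for every set $E$ of unit norm matrices and every $t>0$, it states that with probability at least $1-e^{-t^2/2}$,
\begin{align*}
\inf_{\HH\in E}\|\A(\HH)\|_2\ge\frac{\theta q}2-\frac2{\sqrt m}\,\EE\sup_{\HH\in E}\langle\G,\HH\rangle-\frac{\theta t}{2\sqrt m}.
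\end{align*}
Let $E$ consist of the unit norm matrices $\Y+\Z$ with $\bar\rho\|\Y\|_{\bar S}+\rho\|\Z\|_D\le\gamma$. By the definition of the atomic norms, the expected supremum is at most $\gamma w_m(\bar S)/\bar\rho+\gamma w_m(D)/\rho\le\gamma\sqrt m/4$. With $t=q\sqrt m/4$, the right-hand side is at least $2\gamma-\gamma/2-\gamma/2=\gamma$. This proves \eqref{eq:inj} for the pairs defining $E$. For all other pairs with $\|\Y+\Z\|_F=1$, the right-hand side of \eqref{eq:inj} is negative. The general case follows by homogeneity.

It remains to bound the widths. In case (a), write
\begin{align*}
\G=\frac1{\sqrt m}\sum_i\eps_i(\bA_i-\EE\bA)+\Big(\frac1{\sqrt m}\sum_i\eps_i\Big)\EE\bA.
\end{align*}
By Bernstein's inequality, the first term satisfies the hypothesis of Lemma \ref{lem:entropy} with $a=C\mathcal K$ and $b=C\mathcal K/\sqrt m$. Elements of $M_1$ have nuclear norm at most $\sqrt{2R}$, so the second term contributes at most $\mathcal K\sqrt{2R}\le\mathcal K\sqrt{d_M}$. This gives \eqref{eq:rho}.

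In case (b), the entries of $\G$ are i.i.d.\ copies of a symmetric variable $\zeta$. We use Rosenthal's inequality in the form \cite[Theorem 4.1]{Pinelis}: for independent centered $\xi_i$ and $r\ge2$,
\begin{align*}
\Big\|\sum_i\xi_i\Big\|_{L_r}\lesssim\sqrt r\Big(\sum_i\EE\xi_i^2\Big)^{1/2}+r\big\|\max_i|\xi_i|\big\|_{L_r}.
\end{align*}
For $2\le r\le p$, it gives $\|\zeta\|_{L_r}\lesssim\sqrt r+rm^{1/p-1/2}\|\xi\|_{L_p}$, and hence $\|\zeta\|_{L_r}\le C_1\sqrt r$. Split $\G=\G'+\G''$, where $\G'$ keeps the entries of modulus at most $u=eC_1\sqrt p$. The entries of $\G'$ are independent and symmetric, with $L_r$-norms at most $eC_1\sqrt r$ for all $r\ge2$. They are thus subgaussian, and Lemma \ref{lem:entropy} applies to $\G'$ with $a=C$ and $b=0$. Finally,
\begin{align*}
\EE\|\G''\|_F^2\le n_1n_2\,u^{2-p}\,\EE|\zeta|^p\le n_1n_2\,u^2e^{-p}\le u^2e^{-p/2}\lesssim1.
\end{align*}
Hence $w_m(M)\lesssim\sqrt{d_M}$, which completes the proof.
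\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

We have shown that matrices with a sparse decomposition can be recovered exactly and robustly at the optimal sample complexity, and that a convex program achieves this for jointly sparse matrices of any rank. The dead zone in \eqref{eq:Maly} is unavoidable for effectively sparse signals. For jointly sparse signals, it is an artifact of the analysis when $\sigma_R(\X_\star)$ is large enough, and it can be a real defect of the elastic net otherwise.

Three questions remain. First, our guarantees concern global minimizers, as do those of \cite{Maly,MRD}. Minimizing $F$ is a semidefinite program of exponential size, and we make no claim of polynomial running time. In view of the computational gap in sparse principal component analysis \cite{BR}, an efficient method may well need more measurements.

Second, we do not know whether a convex program recovers all of $S$ from $\mathcal O(d)$ measurements. Using $F$ with sparsity levels $\min\{Rs_i,n_i\}$ recovers $S$ from $\mathcal O(d+R^2(s_1+s_2))$ measurements, which is optimal when $R\lesssim\min\{L_1,L_2\}$.

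Finally, for $J_\alpha$ our sufficient number of measurements is quadratic in the condition number, while the necessary number is linear in it. The correct dependence is open.

\begin{thebibliography}{99}
\small

\bibitem{ACV} M.~E. Ahsen, N.~Challapalli, and M.~Vidyasagar, ``Two new approaches to compressed sensing exhibiting both robust sparse recovery and the grouping effect,'' arXiv:1410.8229.

\bibitem{BCW} A.~Belloni, V.~Chernozhukov, and L.~Wang, ``Square-root lasso: pivotal recovery of sparse signals via conic programming,'' \emph{Biometrika}, vol.~98, 2011.

\bibitem{BR} Q.~Berthet and P.~Rigollet, ``Complexity theoretic lower bounds for sparse principal component detection,'' in \emph{Conference on Learning Theory}, 2013.

\bibitem{BCM} D.~Bertsimas, M.~S. Copenhaver, and R.~Mazumder, ``The trimmed lasso: sparsity and robustness,'' arXiv:1708.04527.

\bibitem{Bourrier} A.~Bourrier, M.~E. Davies, T.~Peleg, P.~P\'erez, and R.~Gribonval, ``Fundamental performance limits for ideal decoders in high-dimensional linear inverse problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

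\bibitem{Dudley} R.~M. Dudley, ``Central limit theorems for empirical measures,'' \emph{Ann. Probab.}, vol.~6, 1978.

\bibitem{FMN} M.~Fornasier, J.~Maly, and V.~Naumova, ``Robust recovery of low-rank matrices with non-orthogonal sparse decomposition from incomplete measurements,'' \emph{Appl. Math. Comput.}, vol.~392, 2021.

\bibitem{FGJR} S.~Foucart, R.~Gribonval, L.~Jacques, and H.~Rauhut, ``Jointly low-rank and bisparse recovery: questions and partial answers,'' \emph{Anal. Appl.}, vol.~18, 2020.

\bibitem{FR} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{KM} C.~K\"ummerle and J.~Maly, ``Recovering simultaneously structured data via non-convex iteratively reweighted least squares,'' arXiv:2306.04961.

\bibitem{LWB} K.~Lee, Y.~Wu, and Y.~Bresler, ``Near-optimal compressed sensing of a class of sparse low-rank matrices via sparse power factorization,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

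\bibitem{Maly} J.~Maly, ``Robust sensing of low-rank matrices with non-orthogonal sparse decomposition,'' arXiv:2103.05523.

\bibitem{MRD} A.~D. McRae, J.~Romberg, and M.~A. Davenport, ``Optimal convex lifted sparse phase retrieval and PCA with an atomic matrix norm regularizer,'' arXiv:2111.04652.

\bibitem{Mendelson} S.~Mendelson, ``Learning without concentration,'' in \emph{Conference on Learning Theory}, 2014.

\bibitem{Oymak} S.~Oymak, A.~Jalali, M.~Fazel, Y.~C. Eldar, and B.~Hassibi, ``Simultaneously structured models with application to sparse and low-rank matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{Pinelis} I.~Pinelis, ``Optimum bounds for the distributions of martingales in Banach spaces,'' \emph{Ann. Probab.}, vol.~22, 1994.

\bibitem{Pisier} G.~Pisier, ``Remarques sur un r\'esultat non publi\'e de B.~Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

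\bibitem{ROV} E.~Richard, G.~Obozinski, and J.-P. Vert, ``Tight convex relaxations for sparse matrix factorization,'' arXiv:1407.5158.

\bibitem{Tropp} J.~A. Tropp, ``Convex recovery of a structured signal from independent random linear measurements,'' in \emph{Sampling Theory, a Renaissance}, 2015; arXiv:1405.1102.

\bibitem{Warren} H.~E. Warren, ``Lower bounds for approximation by nonlinear manifolds,'' \emph{Trans. Amer. Math. Soc.}, vol.~133, 1968.

\bibitem{ZK} Y.~Zhang and J.~Kileel, ``Covering number of real algebraic varieties and beyond: improved bounds and applications,'' arXiv:2311.05116.

\end{thebibliography}
\end{document}
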